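\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mth}{Theorem}
\newtheorem*{stat}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Lap}{\Delta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Scaling limits at cusps and double points]
{A short proof for the scaling limits of normal matrix ensembles at cusps and double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ameur, Kang, Makarov and Wennman showed that new determinantal point fields
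appear when a normal matrix ensemble is rescaled about a point moving towards
a cusp or a double point of the droplet. We give a short proof by computing
the limit, using the Paley--Wiener theorem for an upper bound and
H\"ormander's estimate for a lower bound. The proof needs no restriction on the
width parameter, and it confirms the formula those authors conjectured for
free boundary ensembles.
\end{abstract}

\maketitle

Close to a cusp or a double point, the droplet of a normal matrix ensemble is
a thin channel. If one zooms in where the channel is $2T$ microscopic units
wide, one sees a strip. The main theorem of Ameur, Kang, Makarov and Wennman
\cite{AKMW} says that, for large $T$, every subsequential limit of the particle
density is positive, solves Ward's equation and has Gaussian decay away from
the strip.

In this note we show that it is easier to find the limit than to establish
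these properties for an unknown one. The main observation is that the test
functions natural to the strip can be cut off and corrected to polynomials by
one application of H\"ormander's estimate, even though the cut-off crosses the
boundary of the droplet.

\subsection*{Notational conventions}
Throughout, $z=x+iy$, $\Lap=\partial\dbar$ and $dA=dx\,dy/\pi$. The open disc
with centre $p$ and radius $r$ is $D(p;r)$, and $t_+=\max(t,0)$. A
\emph{cocycle} is a function $g(z)\overline{g(w)}$ with $g$ continuous and
unimodular. The letters $c,C$ denote positive constants independent of $n$.

\section{Introduction and main results}

\subsection{Potential, droplet and obstacle function}
We work in the setting of \cite{AKMW}. The potential
$Q:\C\to\R\cup\{+\infty\}$ is lower semicontinuous, finite on some open set,
and satisfies $\liminf_{\zeta\to\infty}Q(\zeta)/\log|\zeta|^2>1$. The support
$S$ of its equilibrium measure $\sigma$ is the \emph{droplet}, and $Q$ is
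assumed real-analytic near $\partial S$.

We use only basic potential theory \cite{ST,HM}. With the right additive
constant, the \emph{obstacle function}
$\check Q(\zeta)=\int\log|\zeta-\eta|^2\,d\sigma(\eta)+\mathrm{const.}$ is
subharmonic in $\C$, harmonic off $S$, and
\begin{equation}\label{obst}
\check Q\le Q\quad\text{a.e.},\qquad
\check Q(\zeta)=\log|\zeta|^2+O(1)\quad(\zeta\to\infty).
\end{equation}
Within a neighbourhood of $\partial S$, it is $C^1$, equals $Q$ on $S$, and has
distributional Laplacian $\Lap Q\cdot\1_S$.

\subsection{Ordinary singular points}
Let $p\in\partial S$ be a cusp or a double point in the sense of Sakai
\cite{Sa}, and assume that it is \emph{ordinary}, meaning $\Lap Q(p)>0$. After
a translation and a rotation, $p=0$ and $S$ coincides near $0$ with
\begin{equation}\label{shape}
\{\xi+i\eta;\ \eta\in J,\ \alpha(\eta)\le\xi\le\beta(\eta)\}.
\end{equation}
Here $J=(-\epsilon,0]$ for a cusp and $J=(-\epsilon,\epsilon)$ for a double
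point. The functions $\alpha,\beta\in C^1(J)$ vanish at $0$ together with their
derivatives, and $\alpha<\beta$ elsewhere.

This is read off from the definitions. At a double point, two analytic arcs
bounding disjoint domains touch, so they are tangent. At a cusp, $\C\setminus S$
is locally the image of a half-disc under a conformal map that is analytic at
$0$, with derivative $-it(1+O(t))$. The two halves of the diameter go to graphs
over $\eta\le0$ with slope $O(t)$, and since angles at $0$ are doubled, $S$
occupies the narrow side. Nothing beyond \eqref{shape} will be used.

\subsection{Rescaled ensembles}
The $n$-particle ensemble is the determinantal process whose kernel
$\mathbf K_n$ reproduces the subspace $\{Pe^{-nQ/2};\ \deg P\le n-1\}$ of
$L^2(dA)$, where $P$ runs over holomorphic polynomials.

Fix $T\ge0$, and put $\delta_n=T/\sqrt{n\Lap Q(p)}$ and
$d(\zeta)=\dist(\zeta,\C\setminus S)$. Let $p_n$ be a point of $S$ which is
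closest to $p$ subject to $d(p_n)=\delta_n$. The continuous function $d$
vanishes at $p$ but not on any disc about $p$, so $p_n$ exists for large $n$
and $p_n\to p$. For $T=0$ we have $p_n=p$. We rescale by
\[
\zeta_n(z)=p_n+\rho_nz,\qquad
K_n(z,w)=|\rho_n|^2\,\mathbf K_n(\zeta_n(z),\zeta_n(w)),
\]
where $\rho_n$ are any complex numbers with $\rho_n\sqrt{n\Lap Q(p)}\to1$. This
includes each choice of scale and axes made in \cite{AKMW}, up to the half-turn
$z\mapsto-z$, which does not affect the results.

\subsection{Limiting kernels near singular points}
A \emph{limiting kernel} $K$ is a locally uniform subsequential limit of
$c_nK_n$, with $c_n$ cocycles. Its $1$-point function is $R(z)=K(z,z)$. When
$R>0$, \emph{Ward's equation} is
\begin{equation}\label{ward}
\dbar\calC=R-1-\Lap\log R,\qquad
\calC(z):=\frac1{R(z)}\int_\C\frac{|K(z,w)|^2}{z-w}\,dA(w).
\end{equation}
The result we set out to reprove is the following.

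\begin{stat}[{\cite[Theorems 1--3]{AKMW}}]
If $T=0$, every limiting $1$-point function is zero. If $T$ is large enough,
every limiting $1$-point function is everywhere positive, solves \eqref{ward},
and obeys
\begin{equation}\label{damp}
R(z)\le Ce^{-2(|x|-T)^2}.
\end{equation}
\end{stat}

We obtain it in a more precise form. Write
\[
\gamma(z)=\frac{e^{-z^2/2}}{\sqrt{2\pi}},\qquad
F_T(z)=\int_{-2T}^{2T}\gamma(z-t)\,dt,\qquad
G(z,w)=e^{z\bar w-|z|^2/2-|w|^2/2}.
\]

\begin{mth}\label{main}
Let $p$ be an ordinary cusp or double point and let $T\ge0$. There are cocycles
$c_n$ such that
\begin{equation}\label{limit}
c_n(z,w)K_n(z,w)\to K(z,w):=G(z,w)\,F_T(z+\bar w)
\end{equation}
locally uniformly on $\C^2$. Thus $R(z)=F_T(2x)$ is the only limiting
$1$-point function. It is zero for $T=0$. For every $T>0$ it is everywhere
positive and satisfies \eqref{ward} and \eqref{damp}.
\end{mth}

\begin{rems}
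(i) Formula \eqref{limit} was conjectured in \cite{AKMW}, after Theorem 4. It
gives locally uniform convergence of all $k$-point functions. The proof shows
that $K$ is the continuous kernel of an orthogonal projection, so it defines a
determinantal point field \cite{So}.

(ii) The proof in \cite{AKMW}, the only earlier one we know, expands
$Q-\check Q$ in conformal coordinates, rules out $(3,2)$-cusps, and estimates
the speed of $p_n$ in terms of the type of the cusp. It then imports from
\cite{AKM} a compactness theorem, the limiting Ward identity, a zero-one law
for $R$, and quantitative bulk asymptotics. None of these is used here.

(iii) Up to a change of coordinates, $K$ is the weakly non-Hermitian kernel of
\cite{FKS}. The almost Hermitian regime, where the whole droplet is thin, is
the subject of \cite{AB} and of the recent preprint \cite{A}. We have not seen
the full text of \cite{A} and cannot say how far its methods overlap with ours.
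\end{rems}

\subsection{The method and its sources}
Universality at regular boundary points is due to Hedenmalm and Wennman
\cite{HW}. Closest to this note is the later proof by Cronvall and Wennman
\cite{CW}, who bound the kernel from both sides through its extremal property.
We follow that scheme, and our upper bound is their Paley--Wiener argument,
transferred from a half-plane to a strip. Their lower bound builds trial
kernels from polynomials peaking along curves near $\partial S$, and assumes
that $\partial S$ has no singular points.

Our lower bound is different. As in the bulk theory of Berman \cite{Be} and of
Ameur, Hedenmalm and Makarov \cite{AHM}, we solve a $\dbar$-problem with the
weight $n\check Q$, which forces the result to be a polynomial. At the boundary
the data leave $S$, and there $\Lap\check Q=0$. We repair this by adding one
bounded function of the \emph{microscopic} variable to the weight. It spreads a
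little of the Laplacian from a disc in the strip over the whole plane. The
price is a factor $(1+|z|)^4$, which rapidly decreasing test functions absorb.

We use two classical theorems.

\begin{stat}[Paley--Wiener; {\cite[Theorem 19.3]{Ru}}]
If $f$ is entire, $|f(z)|\le Ce^{b|z|}$, and $f$ is square integrable on some
vertical line, then $f(z)=\int_{-b}^bg(t)e^{tz}\,dt$ with $g\in L^2(-b,b)$.
\end{stat}

For $b=0$ this says $f=0$, which follows from Liouville's theorem.

\begin{stat}[H\"ormander; {\cite[Theorem 2.2.1$'$]{Ho}}]
Let $\phi$ be subharmonic on $\C$, with $\Lap\phi\ge\kappa$ in the sense of
distributions for a continuous function $\kappa>0$. For each
$g\in C_0^\infty(\C)$ for which the right side below is finite, the equation
$\dbar v=g$ has a solution with
\[
\int|v|^2e^{-\phi}\,dA\le\int|g|^2\kappa^{-1}e^{-\phi}\,dA.
\]
\end{stat}

\subsection{Hard edges}
Our verification of Ward's equation also gives, with little extra work, the
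description of hard edge fields in the strip $\Sigma_T=\{|x|\le T\}$ found in
\cite[Theorems 6 and 7]{AKMW}. We take the ``moderate increase'' assumed there
to mean polynomial growth.

\begin{mth}\label{hard}
Let $T>0$, let $\varphi$ be a real measurable function on $\R$ of at most
polynomial growth, not zero a.e., and put
\[
K(z,w)=G(z,w)\,(\gamma*\varphi)(z+\bar w)\,\1_{\Sigma_T}(z)\1_{\Sigma_T}(w),
\qquad R(z)=K(z,z).
\]
The mass-one equation $\int|K(z,w)|^2\,dA(w)=R(z)$ holds if and only if
$\varphi=\1_E/F_T$ a.e.\ for a Borel set $E$. The function $R$ is positive and
solves \eqref{ward} for $|x|<T$ if and only if $\varphi$ has this form with $E$
an interval.
\end{mth}

\subsection{Plan of the paper}
Section \ref{S2} finds the limits of the rescaled droplet and obstacle
function. The upper bound is proved in Section \ref{S3}. Section \ref{S4}
contains the lower bound and completes the proof of Theorem \ref{main}.
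Theorem \ref{hard}, on which nothing else depends, is proved in
Section \ref{S5}.

\section{Blow-up of $Q-\check Q$}\label{S2}

\subsection{The rescaled droplet}
Put $S_n=\zeta_n^{-1}(S)$.

\begin{lem}\label{strip}
We have $\1_{S_n}\to\1_{\Sigma_T}$ locally uniformly off the lines $x=\pm T$.
Each point of the negative imaginary axis is a limit of points $z_n\in S_n$.
\end{lem}

\begin{proof}
For $T=0$ both claims follow from \eqref{shape}, since $\alpha(\eta)$ and
$\beta(\eta)$ are $o(|\eta|)$. For $T>0$ the second claim follows from the
first, which we now prove.

Write $p_n=\xi_n+i\eta_n$. As $D(p_n;\delta_n)\subset S$, both $\xi_n$ and
$\delta_n$ are $o(|\eta_n|)$. Any subsequence has a further subsequence along
which $\eta_n$ has constant sign and
\[
\frac{\xi_n-\alpha(\eta_n)}{|\rho_n|}\to a,\qquad
\frac{\beta(\eta_n)-\xi_n}{|\rho_n|}\to b,\qquad a,b\in[T,\infty].
\]
Since $\alpha',\beta'$ tend to zero at $0$ and $\arg\rho_n\to0$, the sets $S_n$
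then converge, in the stated sense, to $\Sigma=\{-a\le x\le b\}$.

By the choice of $p_n$, the function $d$ omits the value $\delta_n$ on
$D(0;|p_n|)$. It vanishes at the centre, so $d<\delta_n$ on this disc. In the
$z$-plane the disc has $0$ on its boundary, and its centre $-p_n/\rho_n$ goes
to infinity in a vertical direction. Hence it eventually contains any given
point of one of the half-planes $\pm y>0$. If $a+b>2T$, some point of that
half-plane is the centre of a closed disc of radius greater than $T$ in the
interior of $\Sigma$. This contradicts $d<\delta_n$, because
$\delta_n/|\rho_n|\to T$. So $a=b=T$.
\end{proof}

\subsection{The rescaled weights}
By Taylor's formula at $p_n$ and the identity $|z|^2=2x^2-\re z^2$, there are
holomorphic quadratic polynomials $h_n$ such that
\begin{equation}\label{Vn}
V_n:=nQ\circ\zeta_n-2\re h_n\to2x^2,\qquad\Lap V_n\to1,
\end{equation}
locally uniformly. Put
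\[
\check V_n=n\check Q\circ\zeta_n-2\re h_n,\qquad
\check V(z)=2x^2-2(|x|-T)_+^2,
\]
and note that
\begin{equation}\label{linear}
4T|x|-2T^2\le\check V(z)\le4T|x|.
\end{equation}
The next proof is a compactness argument of the kind customary in the obstacle
problem, cf.\ \cite{Ca}.

\begin{lem}\label{blow}
$\check V_n\to\check V$ locally uniformly on $\C$.
\end{lem}

\begin{proof}
Fix a disc $D$ centred at $0$ and let $W_n=V_n-\check V_n-2(|x|-T)_+^2$. We
must show that $W_n\to0$. By Lemma \ref{strip},
\[
\Lap W_n=\Lap V_n\cdot\1_{\C\setminus S_n}-\1_{\C\setminus\Sigma_T}\to0
\]
boundedly a.e.\ on $D$, hence in $L^3(D)$. By H\"older's inequality, the
potentials $U_n(z)=\int_D\log|z-w|^2\Lap W_n(w)\,dA(w)$ tend to $0$ in
$C^1(D)$.

The functions $W_n-U_n$ are harmonic in $D$. They are uniformly bounded below,
since $V_n\ge\check V_n$, and they tend to $0$ at the origin, since $0\in S_n$.
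By Harnack's inequality, any subsequence of $W_n$ has a further subsequence
converging in $C^1_{\mathrm{loc}}(D)$ to a harmonic function $W$ with $W(0)=0$.

The nonnegative function $V_n-\check V_n$ vanishes on $S_n\cap D$, and
therefore so does its gradient. By Lemma \ref{strip}, the holomorphic function
$\partial W$ vanishes on a segment of the imaginary axis. Hence $W\equiv0$.
\end{proof}

\section{Exterior estimates: the upper bound}\label{S3}

\subsection{Two Hilbert spaces}
Let $\calH_n$ be the space of functions $Pe^{-h_n}$, $\deg P\le n-1$, with norm
$\|f\|_n^2=\int|f|^2e^{-V_n}\,dA$, and let $L_n$ be its reproducing kernel. A
change of variables gives
\begin{equation}\label{KL}
L_n(z,w)e^{-V_n(z)/2-V_n(w)/2}=e^{-i\im h_n(z)+i\im h_n(w)}K_n(z,w).
\end{equation}

Let $\calH$ be the space of entire functions
\begin{equation}\label{rep}
f(z)=\int_{-2T}^{2T}g(t)e^{tz}\gamma(t)\,dt,\qquad g\in L^2(-2T,2T),
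\end{equation}
with norm $\|f\|^2=\int|f|^2e^{-2x^2}\,dA$. (This is a form of the Bargmann
transform, cf.\ \cite{AKM,CW}.) Plancherel's theorem in $y$, followed by
\begin{equation}\label{gauss}
2\gamma(t)\int_\R e^{2tx-2x^2}\,dx=1,
\end{equation}
gives $\|f\|^2=\int|g|^2\gamma\,dt$. So $\calH$ is a Hilbert space with
reproducing kernel
\begin{equation}\label{ell}
L(z,w)=\ell(z+\bar w),\qquad
\ell(z)=\int_{-2T}^{2T}e^{tz}\gamma(t)\,dt=e^{z^2/2}F_T(z).
\end{equation}
Recall that $L_n(z_0,z_0)$ and $L(z_0,z_0)$ are the maxima of $|f(z_0)|^2$ over
the unit balls of $\calH_n$ and $\calH$.

\subsection{The upper bound}

\begin{lem}\label{upper}
For each $z_0\in\C$, $\ \limsup L_n(z_0,z_0)\le L(z_0,z_0)$.
\end{lem}

\begin{proof}
We begin with a standard estimate, cf.\ \cite{AHM,AKM}. Let $\Lap Q\le B$ near
$\partial S$, with $B>0$, and let $\deg P\le n-1$. For large $n$ and all
$\zeta$ in a fixed neighbourhood of $\partial S$, the function
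$|P|^2e^{-nQ+nB|\,\cdot\,-\zeta|^2}$ is logarithmically subharmonic in
$D(\zeta;n^{-1/2})$. Hence
\[
|P(\zeta)|^2e^{-nQ(\zeta)}\le ne^B\int|P|^2e^{-nQ}\,dA.
\]
For those $\zeta$ which lie in $S$, we may replace $Q$ by $\check Q$ on the
left. The resulting bound extends to $\C\setminus S$ by the maximum principle,
since $\log|P|^2-n\check Q$ is subharmonic there and tends to $-\infty$ at
infinity. In particular it holds in a fixed neighbourhood of $p$. After
rescaling,
\begin{equation}\label{BW}
|f(z)|^2\le C\|f\|_n^2\,e^{\check V_n(z)},\qquad f\in\calH_n,\quad|z|\le c\sqrt n.
\end{equation}

Choose unit vectors $f_n\in\calH_n$ with $|f_n(z_0)|^2=L_n(z_0,z_0)$. By
\eqref{BW}, Lemma \ref{blow} and Montel's theorem, some subsequence realizing
the upper limit converges locally uniformly to an entire function $f$. By
\eqref{linear}, $|f(z)|^2\le Ce^{4T|x|}$. By \eqref{Vn} and Fatou's lemma,
$\|f\|\le1$, so $f$ is square integrable on almost every vertical line. The
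Paley--Wiener theorem gives $f\in\calH$, whence $|f(z_0)|^2\le L(z_0,z_0)$.
\end{proof}

For $T=0$ we have $L=0$, so this already proves that the limit at the singular
point itself is trivial.

\section{Free boundary ensembles: Proof of Theorem \ref{main}}\label{S4}

\subsection{The lower bound}

\begin{lem}\label{lower}
For each $z_0\in\C$, $\ \liminf L_n(z_0,z_0)\ge L(z_0,z_0)$.
\end{lem}

\begin{proof}
We may assume $T>0$. Put $a=T/4$ and consider the bounded function
\[
\psi(z)=\frac{a^4}{4(a^2+|z|^2)},\qquad
\Lap\psi(z)=\frac{a^4}4\cdot\frac{|z|^2-a^2}{(a^2+|z|^2)^3}.
\]
We have $\Lap\psi\ge-1/4$ everywhere and $\Lap\psi\ge c(1+|z|)^{-4}$ for
$|z|\ge2a$. The function $\check V_n$ is subharmonic on all of $\C$. For large
$n$ the disc $D(0;2a)$ lies in $S_n$, by Lemma \ref{strip}, and there
$\Lap\check V_n=\Lap V_n\ge1/2$. Consequently
\begin{equation}\label{curv}
\Lap(\check V_n+\psi)\ge c(1+|z|)^{-4}\quad\text{on }\C.
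\end{equation}

Let $f\ne0$ be given by \eqref{rep} with $g\in C_0^\infty(-2T,2T)$. Such
functions are dense in $\calH$. Four integrations by parts give
$|f(z)|\le C(1+|z|)^{-4}e^{2T|x|}$, so by \eqref{linear},
\begin{equation}\label{decay}
|f(z)|^2e^{-\check V(z)}\le C(1+|z|)^{-8}.
\end{equation}

Fix $M>|z_0|+1$ and $\chi\in C_0^\infty(\C)$ with $0\le\chi\le1$,
$|\dbar\chi|\le1$, and $\chi=1$ on $D(0;M)$. The constants below do not depend
on $M$. By Lemma \ref{blow}, we have $\check V_n\ge\check V-1$ on $\supp\chi$
once $n$ is large. Apply H\"ormander's theorem with $\phi=\check V_n+\psi$.
Since $\psi$ is bounded, \eqref{curv} and \eqref{decay} give a solution of
$\dbar v_n=f\,\dbar\chi$ with
\begin{equation}\label{corr}
\int|v_n|^2e^{-\check V_n}\,dA
\le C\int_{|z|\ge M}|f|^2e^{-\check V}(1+|z|)^4\,dA\le\frac C{M^2}.
\end{equation}

The function $f_n=\chi f-v_n$ is entire, and so is $P=f_ne^{h_n}$. Off
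$\supp\chi$ we have $|P|^2e^{-n\check Q\circ\zeta_n}=|v_n|^2e^{-\check V_n}$.
By \eqref{obst} and \eqref{corr}, $|P(z)|^2|z|^{-2n}$ is integrable near
infinity. Thus $P$ is a polynomial of degree less than $n$, that is,
$f_n\in\calH_n$.

As $V_n\ge\check V_n$ a.e., \eqref{corr} yields $\|v_n\|_n\le C/M$. Moreover
$v_n$ is holomorphic in $D(z_0;1)$, so $|v_n(z_0)|\le C/M$ by the mean value
inequality. Therefore
\[
|f(z_0)|-\frac CM\le|f_n(z_0)|
\le L_n(z_0,z_0)^{1/2}\Big(\|\chi f\|_n+\frac CM\Big).
\]
By \eqref{Vn}, $\|\chi f\|_n\to\|\chi f\|\le\|f\|$. Letting first $n\to\infty$
and then $M\to\infty$, we get $\liminf L_n(z_0,z_0)\ge|f(z_0)|^2/\|f\|^2$. The
supremum of the right side over our dense set of functions is $L(z_0,z_0)$.
\end{proof}

\subsection{Convergence, positivity and decay}
Lemmas \ref{upper} and \ref{lower} show that $L_n(z,z)\to L(z,z)$ for every
$z$. The kernels $L_n(z,w)$ are holomorphic in $(z,\bar w)$, and they are
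locally uniformly bounded by \eqref{BW} and the Cauchy--Schwarz inequality. A
function holomorphic in $(z,\bar w)$ is determined by its values for $w=z$, so
Montel's theorem gives $L_n\to L$ locally uniformly. With $w=u+iv$, formula
\eqref{ell} gives
\begin{equation}\label{LK}
L(z,w)e^{-x^2-u^2}=e^{ixy-iuv}\,G(z,w)F_T(z+\bar w).
\end{equation}
Together with \eqref{Vn} and \eqref{KL}, this proves \eqref{limit}.

For $T>0$ it is clear that $0<R(z)=F_T(2x)\le1$. If $|x|\ge T$, then
\[
R(z)\le\int_{2(|x|-T)}^\infty\gamma(t)\,dt\le\tfrac12e^{-2(|x|-T)^2}.
\]
Hence \eqref{damp} holds on $\C$ with $C=e^{2T^2}$.

\subsection{Ward's equation}
It remains to check \eqref{ward}. We do so by computing $\calC$.

\begin{lem}\label{cauchy}
Let $\ell(z)=\int_\R m(t)e^{tz}\,dt$, where $m$ is real, measurable and
$O(e^{-t^2/4})$ on $\R$. For real $u\ne x$,
\[
\frac1{2\pi}\int_\R\frac{|\ell(x+u+iv)|^2}{x-u-iv}\,dv
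=\iint m(s)m(t)e^{2su+2tx}\,(\1_{u<x}-\1_{s<t})\,ds\,dt.
\]
\end{lem}

\begin{proof}
Insert the absolutely convergent integral
\[
\frac1{x-u-iv}=\int_\R e^{-\tau(x-u)}e^{i\tau v}(\1_{u<x}-\1_{\tau<0})\,d\tau
\]
and integrate first in $v$. By Plancherel's theorem,
\begin{equation}\label{planch}
\frac1{2\pi}\int_\R|\ell(x+u+iv)|^2e^{i\tau v}\,dv
=\int_\R m(t)m(t+\tau)e^{(2t+\tau)(x+u)}\,dt.
\end{equation}
Now substitute $s=t+\tau$.
\end{proof}

Take $m=\gamma\1_{[-2T,2T]}$. By \eqref{LK}, $R(z)=\ell(2x)e^{-2x^2}$ and
\[
\calC(z)=\frac1{\pi\ell(2x)}\int_\R e^{-2u^2}
\int_\R\frac{|\ell(x+u+iv)|^2}{x-u-iv}\,dv\,du.
\]
The integral converges absolutely, since $|K(z,\cdot)|^2$ is continuous and
integrable. Lemma \ref{cauchy} and \eqref{gauss} give
\begin{equation}\label{Cform}
\calC(z)=2\int_{-\infty}^xR(u)\,du-\frac1{\ell(2x)}\int_\R A(t)m(t)e^{2tx}\,dt,
\end{equation}
where $A(t)=\int_{-\infty}^t\1_{[-2T,2T]}(s)\,ds$. On the support of $m$ we
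have $A(t)=t+2T$, so
\[
\calC(z)=2\int_{-\infty}^xR(u)\,du-(\log\ell)'(2x)-2T.
\]
On functions of $x$ alone, $\dbar=\frac12\partial_x$ and
$\Lap=\frac14\partial_x^2$. Hence
\[
\dbar\calC=R-(\log\ell)''(2x)=R-1-\Lap\log R.
\]
This completes the proof of Theorem \ref{main}. \qed

\section{Hard edge fields: Proof of Theorem \ref{hard}}\label{S5}

Now let $m=\varphi\gamma$ and $\ell(z)=\int m(t)e^{tz}\,dt$. For
$z,w\in\Sigma_T$ we again have $|K(z,w)|=|\ell(z+\bar w)|e^{-x^2-u^2}$ and
$R(z)=\ell(2x)e^{-2x^2}$. The only change is that $u$ is confined to $[-T,T]$,
so that \eqref{gauss} is replaced by
\[
2\gamma(t)\int_{-T}^Te^{2tu-2u^2}\,du=F_T(t).
\]

\subsection{The mass-one equation}
By \eqref{planch} with $\tau=0$,
\[
\int|K(z,w)|^2\,dA(w)-R(z)=e^{-2x^2}\int_\R(\varphi F_T-1)(t)\,m(t)e^{2tx}\,dt,
\qquad|x|\le T.
\]
By uniqueness for the Laplace transform, this vanishes identically if and only
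if $\varphi F_T=1$ a.e.\ on $E:=\{\varphi\ne0\}$.

\subsection{Ward's equation}
Assume $R>0$ for $|x|<T$; this is automatic if $\varphi=\1_E/F_T$. Formula
\eqref{Cform} now holds for $|x|<T$ with
$A(t)=\int_{-\infty}^t\varphi F_T\,ds$. Ward's equation says that
$\calC-2\int_{-\infty}^xR+(\log\ell)'(2x)$ equals a constant $t_0$, that is,
\[
\int_\R(t-t_0-A(t))\,m(t)e^{2tx}\,dt=0,\qquad|x|<T.
\]
Equivalently, $A(t)=t-t_0$ a.e.\ on $E$. This holds if $\varphi=\1_E/F_T$ with
$E$ an interval, which is bounded by the growth assumption.

Conversely, suppose that $A(t)=t-t_0$ a.e.\ on $E$. A locally absolutely
continuous function has derivative zero a.e.\ on its zero set, so
$\varphi F_T=A'=1$ a.e.\ on $E$. Then, for almost all $s<t$ in $E$, the set
$E\cap(s,t)$ has measure $A(t)-A(s)=t-s$. Thus $E$ is an interval up to a null
set. \qed

\end{document}
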